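\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\var}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}[1]{\noindent{\bf #1}: }
\newcommand{\epf}{\hfill\rule{0.2cm}{0.2cm}\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Energy concentration on thin sets and\\ Type I blow-up for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the vorticity of an incompressible Euler flow in $n$ dimensions obey the Type I bound in $BMO$. We prove that the energy in the $h$-neighborhood of any set of Assouad dimension less than $n$ is $O(h^\alpha)$, uniformly up to the blow-up time. Hence the energy cannot concentrate on Lipschitz graphs or Ahlfors regular sets of any dimension $d<n$, and the energy measure has positive Hausdorff dimension. Chae and Wolf had excluded concentration at points, under the Type I bound for the full velocity gradient. As corollaries we obtain the energy equality at a Type I blow-up of an axisymmetric flow with swirl, and we exclude discretely self-similar blow-up in a neighborhood of the energy conserving scale.

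\medskip
\noindent{\bf keywords:} incompressible Euler equations, Type I blow-up, energy measure, Assouad dimension, energy equality
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain. We study the Euler equations
\begin{equation}\label{euler}
\partial_tv+(v\cdot\nabla)v=-\nabla p,\qquad\nabla\cdot v=0\qquad\text{in }\Omega\times(-1,0),
\end{equation}
where $t=0$ is the possible blow-up time. The vorticity is the matrix $\omega=\curl v$ with entries $\omega_{ij}=\partial_iv_j-\partial_jv_i$. By a \emph{solution} we mean a divergence free field $v\in L^\infty(-1,0;L^2(\Omega))$ such that
\begin{equation}\label{vort}
\partial_t\omega+\curl\nabla\cdot(v\otimes v)=0
\end{equation}
in the sense of distributions. Nothing is assumed about the pressure or the boundary values.

A classical solution in $\R^3$ can blow up only if $\|\omega(t)\|_{L^\infty}$, and even $\|\omega(t)\|_{BMO}$, fails to be integrable in time \cite{BKM,KT}. The scale invariant rate $(-t)^{-1}$ is called Type I. Blow-up does occur for $C^{1,\alpha}$ data \cite{Elg}, also with a global Type I bound on the vorticity \cite{Shk}, and recent preprints construct it from smooth data \cite{OAI,ABC}.

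This paper is about where the kinetic energy can go at a Type I blow-up. Any weak-$*$ limit $\sigma$ of measures $|v(t_k)|^2dx$ with $t_k\to0^-$ is called an \emph{energy measure}. Shvydkoy \cite{Shv} proved that if $v\in L^q(-1,0;L^\infty)$ with $q\ge\frac{n+2}n$, then $\sigma$ has no atoms and vanishes on sets of Hausdorff dimension less than $n-\frac2{q-1}$. Leslie and Shvydkoy \cite{LS} obtained $\sigma(B(x,r))\le Cr^{n-2/(q-1)}$ from $\|v(t)\|_{L^\infty}\le C(-t)^{-1/q}$. A Type I bound gives by interpolation only $\|v(t)\|_{L^\infty}\le C(-t)^{-n/(n+2)}$, and at this rate the exponent is zero. Chae and Wolf \cite[Theorem 1.1]{CW1} nevertheless showed that $\sigma$ has no atoms if
\begin{equation}\label{gradI}
\sup_{-1<t<0}(-t)\|\nabla v(t)\|_{L^\infty(\Omega)}<+\infty .
\end{equation}
In \cite{CW2} they deduced for $n=3$ that the energy in small balls is uniformly small, without a rate, and that $\|v(t)\|_{L^\infty}=o((-t)^{-3/5})$. Ingimarson \cite{Ing} recently applied their theorem to endpoint blow-up rates for derivatives of $\omega$. Concentration on sets of positive dimension was left open in \cite[Remark 1.3]{CW1}, and we know of no later result on it under a Type I condition alone.

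We treat sets of every dimension $d<n$, dimension being understood in the sense of Assouad. We also obtain a rate, and we replace \eqref{gradI} by a weaker condition on the vorticity.

Write $B(x,r)$ for open balls, $B(r)=B(0,r)$, and $|F|$ for the Lebesgue measure of $F$. Set
\[
F(h)=\{x\in\R^n:\dist(x,F)<h\},\qquad
[f]_{BMO(\Omega)}=\sup_{B\Subset\Omega}\frac1{|B|}\int_B|f-(f)_B|\,dx,
\]
where $(f)_B$ is the mean of $f$ over the ball $B$. For $d\ge0$ and $A\ge1$ we write $F\in\cA(d,A)$ if, for all $x\in\R^n$ and $0<\rho\le r$, the set $F\cap B(x,r)$ can be covered by at most $A(r/\rho)^d$ balls of radius $\rho$. We call $F$ \emph{thin} if $F\in\cA(d,A)$ for some $d<n$ and some $A$, that is, if its Assouad dimension is less than $n$. Points, Lipschitz graphs of dimension $d<n$ and Ahlfors $d$-regular sets with $d<n$ are thin. The thin sets are exactly the uniformly porous sets \cite{Luu}.

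Statements about individual times refer to the representative of $v$ chosen in Section 2. Our main result reads as follows.

\begin{thm}\label{main}
Let $v$ be a solution in $\Omega\times(-1,0)$, and let $E=\|v\|^2_{L^\infty(-1,0;L^2(\Omega))}$. Assume that for some $M\ge2$
\begin{equation}\label{typeI}
(-t)[\omega(t)]_{BMO(\Omega)}\le M\qquad\text{for a.e. }t\in(-1,0).
\end{equation}
Let $0\le d<n$ and $A\ge1$. There is a constant $C=C(n,d,A)$ such that the following holds with $\alpha=\exp(-M^{CM})$. If $B(x_0,3R)\subset\Omega$, $F\subset B(x_0,R)$ and $F\in\cA(d,A)$, then
\begin{equation}\label{mainest}
\int_{F(h)}|v(t)|^2dx\le16\,(E+R^{n+2})\Big(\frac hR\Big)^\alpha\qquad\forall\,0<h\le R,\quad-\tfrac12<t<0 .
\end{equation}
\end{thm}

Condition \eqref{typeI} follows from \eqref{gradI}, and also from $\sup(-t)\|\omega(t)\|_{L^\infty}<+\infty$. Let $\alpha_0=\alpha_0(n,M)>0$ denote the exponent for a single point, that is, for $d=0$ and $A=1$.

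\begin{cor}\label{cor:measure}
Let $v$ be as in Theorem \ref{main}, and let $\sigma$ be an energy measure.
\begin{itemize}
\item[(i)] $\sigma$ vanishes on every countable union of thin sets. In particular, for every $d\in[0,n)$ it vanishes on the set of all $x$ with
\begin{equation}\label{density}
0<\liminf_{r\to0}r^{-d}\sigma(B(x,r))\le\limsup_{r\to0}r^{-d}\sigma(B(x,r))<+\infty .
\end{equation}
\item[(ii)] For every compact $K\subset\Omega$ there is $C$ such that for $x\in K$ and small $r,-t>0$
\[
\sigma(B(x,r))\le Cr^{\alpha_0},\qquad|v(x,t)|\le C(-t)^{-\frac{n-\alpha_0}{n+2-\alpha_0}} .
\]
Thus $\sigma$ vanishes on every set of Hausdorff dimension less than $\alpha_0$.
\item[(iii)] Every ball centered on $\supp\sigma$ meets $\supp\sigma$ in a set of positive Lebesgue measure.
\end{itemize}
\end{cor}

The case $d=0$ of \eqref{density} is the absence of atoms. Part (iii) extends \cite[Theorem 3.1]{CW1} from a point to an arbitrary closed null set. Since $\alpha$ is explicit in $M$, we can also go slightly beyond Type I.

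\begin{thm}\label{thm:II}
Let $v$ be a solution in $\Omega\times(-1,0)$ such that, for some $M$ and some $0<\var<1$,
\begin{equation}\label{typeII}
(-t)[\omega(t)]_{BMO(\Omega)}\le M\Big(\log\log\log\frac{100}{-t}\Big)^{1-\var}\qquad\text{for a.e. }t\in(-1,0).
\end{equation}
Then every energy measure satisfies Corollary \ref{cor:measure}\,(i).
\end{thm}

If $\Omega=\R^n$, then $v(t)$ has a weak limit $v(0)$ in $L^2$ as $t\to0^-$. Let $\Sigma$ be the set of points that have no neighborhood in which this convergence is strong.

\begin{cor}\label{cor:energy}
Let $v$ be as in Theorem \ref{main} with $\Omega=\R^n$. Then $v(t)\to v(0)$ strongly in $L^2(\R^n)$, and $\|v(0)\|_{L^2}=\|v(-1)\|_{L^2}$, in each of the following cases.
\begin{itemize}
\item[(i)] $\Sigma$ is a countable union of thin sets.
\item[(ii)] $n=3$, $v\in L^\infty_{loc}([-1,0);W^{1,\infty}(\R^3))$ is axisymmetric, with or without swirl, and $\sup(-t)\|\omega(t)\|_{L^\infty}<+\infty$.
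\end{itemize}
\end{cor}

\begin{rem}
The statement one would most like to have is that a Type I condition always implies the energy equality. We do not prove this, nor that $\sigma$ is absolutely continuous. Concentration on a null set of Hausdorff dimension at least $\alpha_0$ that is not a countable union of thin sets remains open in general, and so does a loss of energy through oscillations. For axisymmetric flows Corollary \ref{cor:energy} settles the question.
\end{rem}

We turn to discretely self-similar solutions, which satisfy
\begin{equation}\label{dss}
v(x,t)=\lambda^av(\lambda x,\lambda^{a+1}t)
\end{equation}
for some $\lambda>1$ and $a>-1$. Finite energy restricts the exponent to $a\le\frac n2$. For $n=3$ this is the lower bound $\frac25$ on the similarity exponent $\frac1{1+a}$; see \cite{CIV}, where the bound $\frac12$ is proved for exactly self-similar profiles that are outgoing or axisymmetric. The energy conserving value $a=\frac n2$ was excluded in \cite{CW1} under \eqref{gradI}. We obtain a gap below it.

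\begin{cor}\label{cor:dss}
Let $v$ be as in Theorem \ref{main} with $\Omega=B(1)$. Suppose that \eqref{dss} holds in $B(\lambda^{-1})\times(-\lambda^{-a-1},0)$ with $a>\frac{n-\alpha_0}2$. Then $v\equiv0$.
\end{cor}

The argument starts from an idea of Chae and Wolf \cite[Section 3]{CW1}. Where no energy is left at the blow-up time, the flow was irrotational shortly before. The vorticity is then confined to a set of small volume, which is incompatible with its transport. We make this quantitative. The proof uses no blow-up limit and no compactness argument.

The plan of the paper is the following. In Section 2 we introduce a small scale energy whose balance is local and Galilean invariant. It takes the place of the local pressure of \cite{Wolf,CW1}. In Section 3 we iterate this balance along particle paths, and bound the energy near a set of small volume in terms of the energy away from it. Section 4 applies this bound at all points and scales, in a moving frame, and concludes with Widman's hole filling device \cite{Wid}. Iterated local energy inequalities were used earlier in \cite{Shv,LS,CW1}. Section 5 contains the proofs of the remaining statements, and the appendix contains two elementary lemmas.

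\section{The small scale energy and its local balance}

Throughout, $c$ denotes constants that depend only on $n$, repeated indices are summed, and
\[
\theta=\frac2{n+2}.
\]

\begin{defin}
Let $I$ be a compact interval. A solution $v$ in $\Omega\times I$ is \emph{tame} if $v(t)$ is defined and divergence free for every $t\in I$, the map $t\mapsto\omega(t)$ is continuous in the sense of distributions, and
\[
\sup_{t\in I}\big(\|v(t)\|_{L^2(\Omega)}+[\omega(t)]_{BMO(\Omega)}\big)<+\infty .
\]
\end{defin}

Let $v$ satisfy \eqref{typeI} or \eqref{typeII}. By \eqref{vort} there is a set of times of full measure on which the assumed bounds hold and on which $t\mapsto\langle\omega(t),\psi\rangle$ is Lipschitz for every test function $\psi$. At any other $t\in[-1,0)$ we redefine $v(t)$ as a weak $L^2$ limit of $v(t_k)$, with $t_k\to t$ in this set. The bounds persist by \eqref{A4} and weak lower semicontinuity. Thus they hold for every $t$, and $v$ is tame on $[-1,t_1]$ for every $t_1<0$. We always use this representative.

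If $v$ is tame, $X$ is a Lipschitz curve and $r,T>0$, then
\begin{equation}\label{galilei}
u(y,s)=\frac Tr\big(v(X(t)+ry,t)-\dot X(t)\big),\qquad t=t_1+Ts,
\end{equation}
is again a tame solution, with vorticity $T\omega(X(t)+ry,t)$.

Fix a radial function $0\le\varphi\in C_c^\infty(B(1))$ with integral one. Put $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$ and $f^\delta=\varphi_\delta*f$. Let $\Phi$ be the fundamental solution of $-\Delta$, and set
\[
K=\Phi-\varphi*\Phi,\qquad K_\delta=\delta^{2-n}K(\cdot/\delta).
\]
By the mean value property $K_\delta$ is supported in $B(\delta)$. Moreover, $|\nabla K_\delta(x)|\le c|x|^{1-n}$ and $-\Delta K_\delta*f=f-f^\delta$. Young's inequality and Plancherel's theorem give
\begin{equation}\label{kernel}
\|\nabla K_\delta*f\|_{L^2}\le c\delta\|f\|_{L^2},\qquad\|\nabla^2K_\delta*f\|_{L^2}\le c\|f\|_{L^2}.
\end{equation}
A divergence free field satisfies $\Delta v_j=\partial_i\omega_{ij}$. Hence, at distance more than $\delta$ from $\partial\Omega$,
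\begin{equation}\label{biot}
v_j-v_j^\delta=-\partial_iK_\delta*\omega_{ij}.
\end{equation}

Fix $\zeta\in C_c^\infty(B(2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(1)$. We define
\[
e_\delta=|v-v^\delta|^2+\delta^2|\omega^\delta|^2,\qquad
\cE_\delta(x,t)=\int e_\delta(y,t)\,\zeta\Big(\frac{y-x}\delta\Big)dy .
\]
The splitting into $v^\delta$ and $v-v^\delta$ is familiar from \cite{CET}. The point here is that $e_\delta$ depends only on the vorticity within distance $\delta$, by \eqref{biot}. For every $b\in\R^n$ we have
\begin{equation}\label{trivial}
\int_{B(x,k\delta)}e_\delta\,dy\le c\int_{B(x,(k+1)\delta)}|v-b|^2dy,\qquad k=2,3 .
\end{equation}

\begin{lem}\label{lem:balance}
Let $v$ be tame in $\Omega\times I$. Let $X$ be a Lipschitz curve with $\overline{B(X(t),4\delta)}\subset\Omega$ for all $t\in I$. Then $t\mapsto\cE_\delta(X(t),t)$ is Lipschitz, and for a.e. $t$
\begin{equation}\label{balance}
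\Big|\frac d{dt}\cE_\delta(X(t),t)\Big|\le\frac c\delta\,\|v(t)-\dot X(t)\|_{L^\infty(B(X(t),4\delta))}\int_{B(X(t),3\delta)}e_\delta(t)\,dy .
\end{equation}
\end{lem}

\pf{Proof} Put $w=v-v^\delta$. By Lemma \ref{lem:static}, \eqref{kernel} and \eqref{biot}, $v$ is locally bounded and $\nabla v\in L^2_{loc}$, uniformly in $t$. By \eqref{vort} and \eqref{biot}, $w$ and $\omega^\delta$ are therefore Lipschitz in $t$ with values in $L^2_{loc}$. This gives the first assertion and justifies the computation below.

Write $b=\dot X(t)$, $D_t=\partial_t+b\cdot\nabla$ and $\chi=\zeta((\cdot-X(t))/\delta)$. Let $B_k=B(X(t),k\delta)$ and $L=\|v-b\|_{L^\infty(B_4)}$. We have
\[
(v-b)\cdot\nabla v=f+\tfrac12\nabla|v^\delta-b|^2,
\]
where
\[
f_j=\partial_l\big((v-b)_lw_j\big)+g_j,\qquad g_j=w\cdot\nabla v_j^\delta+(v^\delta-b)_i\,\omega_{ij}^\delta .
\]
On $B_3$ we have $|g|\le cL\delta^{-1}e_\delta^{1/2}$. By \eqref{vort}, $D_t\omega=-\curl f$. With \eqref{biot} this yields, on $B_2$,
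\[
D_t\omega^\delta=-\curl f^\delta,\qquad D_tw=-f+f^\delta-\nabla\pi,
\]
where
\[
\pi=\partial_i\partial_lK_\delta*\big((v-b)_lw_i\big)+\partial_iK_\delta*g_i .
\]
All kernels are supported in $B(\delta)$, so \eqref{kernel} gives
\[
\|\pi\|_{L^2(B_2)}+\delta\|f^\delta\|_{L^2(B_2)}+\delta^2\|\nabla f^\delta\|_{L^2(B_2)}\le cL\|e_\delta^{1/2}\|_{L^2(B_3)} .
\]
Since $\nabla\cdot v=\nabla\cdot w=0$, integration by parts shows that
\begin{align*}
\frac d{dt}\cE_\delta(X(t),t)&=2\int\chi\,\big(w\cdot D_tw+\delta^2\omega^\delta:D_t\omega^\delta\big)\,dy\\
&=\int\big(|w|^2(v-b)+2\pi w\big)\cdot\nabla\chi\,dy+2\int\chi\,\big(w\cdot(f^\delta-g)-\delta^2\omega^\delta:\curl f^\delta\big)\,dy .
\end{align*}
By the Cauchy--Schwarz inequality each term is bounded by $cL\delta^{-1}\int_{B_3}e_\delta\,dy$. \epf

\section{Removing the energy near a set of small volume}

The following proposition is the core of the paper. Tameness enters only qualitatively: the constants do not depend on the size of $\omega(0)$.

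\begin{prop}\label{prop:obs}
Let $M\ge2$, and let $u$ be a tame solution in $B(20)\times[-1,0]$ with
\begin{equation}\label{unit}
\|u(t)\|_{L^2(B(20))}\le1,\qquad(-t)[\omega(t)]_{BMO(B(20))}\le M\qquad\forall\,t\in[-1,0].
\end{equation}
Let $S\subset\R^n$, $0<\rho\le\frac12$ and $b\in\R^n$, and put
\[
V=|S(2\rho)\cap B(10)|,\qquad\eta=\int_{B(10)\setminus S(\rho)}|u(0)-b|^2dx .
\]
Then, with $\gamma=\frac\theta{3n}$,
\begin{equation}\label{obs}
\cE_1(0,0)\le cM^2(\rho+V)^\gamma+\exp\big((M/\rho)^{cM}\big)\,\eta .
\end{equation}
\end{prop}

The proof occupies the next three subsections. Put $\nu=\rho+V$. By \eqref{trivial}, $\cE_1(0,0)\le c$. So we may assume that $M^2\nu^\gamma$, and with it $\nu$ and $\rho$, is smaller than any given constant depending on $n$. Set
\[
t_0=-\nu^{1/(3n)},\qquad\text{so that}\quad|t_0|^\theta=\nu^\gamma .
\]
By Lemma \ref{lem:static} there is $c_0=c_0(n)\ge1$ such that for $-1\le t<0$
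\begin{equation}\label{bounds}
2\|u(t)\|_{L^\infty(B(10))}\le c_0M|t|^{\theta-1},\qquad\|\omega(t)\|_{L^2(B(10))}\le c_0M|t|^{-1},
\end{equation}
and, whenever $y,z\in B(10)$ and $|y-z|\le\ell\le\frac12$,
\begin{equation}\label{modulus}
|u(y,t)-u(z,t)|\le\mu(\ell,t):=c_0M\min\Big\{|t|^{\theta-1},\ |t|^{-1}\ell\log\frac1\ell\Big\}.
\end{equation}

\subsection{Invariant tubes}

Define $t_1\in(-1,0)$ by $c_0M|t_1|^\theta=\theta\rho/8$, and let
\[
R(t)=\begin{cases}\dfrac\rho4-\dfrac{c_0M}\theta|t|^\theta,&t_1\le t\le0,\\[3mm]
\dfrac12\Big(\dfrac\rho4\Big)^{(t/t_1)^{2c_0M}},&-1\le t\le t_1 .\end{cases}
\]
This function is continuous and increasing, with $R(t_1)=\rho/8$ and $R(0)=\rho/4$. On $(t_1,0)$ we have $\dot R=c_0M|t|^{\theta-1}$. On $(-1,t_1)$ we have $\dot R=c_0M|t|^{-1}\,2R\log\frac1{2R}$. In both cases
\begin{equation}\label{Rdot}
\dot R(t)\ge\mu(2R(t),t).
\end{equation}
We choose the scale $\delta$ and the number $k$ of iterations as
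\[
\delta=R(-1)^2,\qquad k=\lfloor\delta^{-1/2}/4\rfloor .
\]
Then $\delta\le\rho^2/64$. Since $\log\frac1\delta=2\log2+2|t_1|^{-2c_0M}\log\frac4\rho$ and $|t_1|^{-1}=(8c_0M/\theta\rho)^{1/\theta}$, we also have
\begin{equation}\label{delta}
M\le\log\frac1\delta\le(M/\rho)^{cM}.
\end{equation}

By a \emph{path} we mean a solution of $\dot Y=u^\delta(Y,t)$ on $[t_0,0]$. The field $u^\delta$ is divergence free and smooth in $x$, and in $B(9)$ it satisfies \eqref{modulus} and the first bound in \eqref{bounds}. Since $M|t_0|^\theta$ is small, every path that meets $B(6)$ exists on all of $[t_0,0]$ and has length at most $1$.

Let $X$ be a path with $X(t_0)\in B(3)$, and put $R_j=R+3j\delta$ for $0\le j\le k$. Then $R_j<2R$. For any other path $Y$, \eqref{modulus} and \eqref{Rdot} give $\frac d{dt}|Y-X|\le\dot R$ as long as $|Y-X|\le2R$. Consequently,
\begin{equation}\label{tube}
|Y(t)-X(t)|\le R_j(t)\quad\Longrightarrow\quad|Y(s)-X(s)|\le R_j(s)\quad\forall\,s\in[t,0].
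\end{equation}

\subsection{Fast decay along paths that end away from $S$}

Assume in addition that $X(0)\notin S(2\rho)$. For $0\le j\le k$ and $t_0\le t\le0$ set
\[
f_j(t)=\sup\{\cE_\delta(y,t):|y-X(t)|\le R_j(t)\}.
\]
If $|y-X(0)|\le\rho/2$, then $B(y,3\delta)\subset B(10)\setminus S(\rho)$. Hence \eqref{trivial} and \eqref{unit} give
\[
f_j(0)\le c\eta,\qquad f_j(t)\le c .
\]

Let $j<k$, and let $Y$ be a path with $|Y(t)-X(t)|\le R_j(t)$. The velocity $\dot Y(s)$ is an average of $u(s)$ over $B(Y(s),\delta)$. Therefore $|u-\dot Y|\le\mu(5\delta,s)$ on $B(Y(s),4\delta)$. The ball $B(Y(s),3\delta)$ can be covered by $c$ balls of radius $\delta$ with centers in it. By \eqref{tube}, these centers lie within $R_{j+1}(s)$ of $X(s)$ for $s\ge t$. Applying Lemma \ref{lem:balance} along $Y$ and taking the supremum over $Y$, we find
\begin{equation}\label{picard}
f_j(t)\le c\eta+\int_t^0\kappa(s)f_{j+1}(s)\,ds,\qquad\kappa(s)=\frac c\delta\,\mu(5\delta,s).
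\end{equation}
To integrate $\kappa$, use the first entry of the minimum in \eqref{modulus} for $|s|\le\delta^{1/\theta}$ and the second otherwise. With \eqref{delta} this gives
\begin{equation}\label{Lambda}
\Lambda:=\int_{-1}^0\kappa(s)\,ds\le cM\log^2\frac1\delta\le c\log^3\frac1\delta .
\end{equation}
Iterating \eqref{picard} $k$ times, we obtain
\[
f_0(t_0)\le c\eta\sum_{j<k}\frac{\Lambda^j}{j!}+c\,\frac{\Lambda^k}{k!}\le ce^\Lambda\eta+c\Big(\frac{e\Lambda}k\Big)^k .
\]
Since $\delta$ is small and $k\ge\delta^{-1/2}/8$, the last term is at most $c2^{-k}\le\delta^{n+3}$. Thus
\begin{equation}\label{fast}
\cE_\delta(X(t_0),t_0)\le ce^\Lambda\eta+\delta^{n+3}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:obs} completed}

Let $G$ be the set of $x\in B(3)$ such that the path with $X(t_0)=x$ satisfies $X(0)\notin S(2\rho)$. The flow of $u^\delta$ is injective, preserves volume and maps $B(3)$ into $B(4)$. Hence
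\[
|B(3)\setminus G|\le V .
\]
Cover $G$ by at most $c\delta^{-n}$ balls of radius $\delta$ with centers in $G$. From \eqref{fast} we get
\begin{equation}\label{good}
\|\omega^\delta(t_0)\|^2_{L^2(G)}\le c\delta^{-n-2}e^\Lambda\eta+c\delta .
\end{equation}
On the rest of $B(3)$, H\"older's inequality and \eqref{bounds} give
\begin{equation}\label{bad}
\|\omega^\delta(t_0)\|_{L^{2n/(n+1)}(B(3)\setminus G)}\le cV^{1/(2n)}M|t_0|^{-1}.
\end{equation}

We now estimate $\cE_1(0,t_0)$, which is at most the squared $L^2(B(2))$ norm of the pair $(u-\varphi*u,\ \varphi*\omega)$ at time $t_0$. By \eqref{A1}, replacing $u$ by $u^\delta$ changes this pair by at most $cM\delta|t_0|^{-1}$ on $B(2)$. After the replacement, \eqref{biot} shows that the pair consists of convolutions of $\omega^\delta$ with $\nabla K$ and $\varphi$. These kernels are supported in $B(1)$ and belong to $L^1\cap L^{2n/(2n-1)}$. So Young's inequality, \eqref{good} and \eqref{bad} yield
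\[
\cE_1(0,t_0)\le cM^2t_0^{-2}\big(\delta^2+V^{1/n}\big)+c\delta+c\delta^{-n-2}e^\Lambda\eta .
\]
Since $\delta,V\le\nu\le1$ and $t_0^{-2}\nu^{1/n}=\nu^{1/(3n)}\le\nu^\gamma$, the first two terms are bounded by $cM^2\nu^\gamma$. By \eqref{delta} and \eqref{Lambda}, the factor in front of $\eta$ is at most $\exp((M/\rho)^{cM})$.

Finally, Lemma \ref{lem:balance} at scale $1$ with $X\equiv0$, together with \eqref{trivial} and \eqref{bounds}, gives
\[
\cE_1(0,0)\le\cE_1(0,t_0)+cM\int_{t_0}^0|t|^{\theta-1}dt\le\cE_1(0,t_0)+cM\nu^\gamma .
\]
This proves \eqref{obs}. \epf

\section{Proof of Theorem \ref{main}}

In the first two subsections $M\ge2$, and $v$ is a tame solution in $B(3)\times[-1,0]$ with
\begin{equation}\label{norm}
\|v(t)\|_{L^2(B(3))}\le1,\qquad(-t)[\omega(t)]_{BMO(B(3))}\le M\qquad\forall\,t\in[-1,0].
\end{equation}

\subsection{Local energy bound in a moving frame}

To use Proposition \ref{prop:obs} at a small scale $r$, we must bound the local energy at earlier times by the local energy at time $0$. Larger eddies may sweep the ball $B(x_0,r)$ far away, so we follow the mean flow. The proof is an iteration over scales in the manner of Campanato.

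\begin{lem}\label{lem:frame}
There is $c_1=c_1(n)\ge1$ such that the following holds with $\tau=c_1^{-1}M^{-1/\theta}$. Let $x_0\in B(1)$, $0<r\le\frac1{20}$ and $U\ge1$. Assume that
\begin{equation}\label{U}
R^{-n}\int_{B(x_0,R)}|v(0)|^2dx\le U^2\,\frac Rr\qquad\forall\,R\in[r,1].
\end{equation}
Put $T=\tau r/U$. Then the solution of $\dot X=v^r(X,t)$, $X(0)=x_0$, exists on $[-T,0]$ and stays in $B(2)$. Moreover,
\begin{equation}\label{frame}
\|v(t)-v^r(X(t),t)\|_{L^2(B(X(t),20r))}\le cUr^{n/2}\qquad\forall\,t\in[-T,0],
\end{equation}
with $c$ independent of $c_1$.
\end{lem}

\pf{Proof} By \eqref{A2}, $|v^r|\le cM|t|^{\theta-1}$ on $B(2)$. Since $T\le\tau$ and $M\tau^\theta=c_1^{-\theta}$, the curve $X$ exists and stays in $B(2)$ if $c_1$ is large. Write $b(t)=v^r(X(t),t)$ and $B_R=B(X(t),R)$, and define
\[
O(t,R)=R^{-n/2}\|v(t)-(v(t))_{B_R}\|_{L^2(B_R)},\qquad W(t)=U+\sup_{r\le R\le1}\Big(\frac rR\Big)^{1/2}O(t,R).
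\]
The function $W$ is bounded, by \eqref{norm}. We have $|b-(v)_{B_r}|\le cO(t,r)$, and $|(v)_{B_R}-(v)_{B_{R'}}|\le cO(t,R)$ for $R/2\le R'\le R$. Summing over dyadic radii, we get
\begin{equation}\label{tele}
\|v(t)-b(t)\|_{L^2(B_R)}\le cW(t)R^{n/2}\Big(\frac Rr\Big)^{1/2},\qquad r\le R\le1 .
\end{equation}
It therefore suffices to prove that $W\le cU$.

Let $r\le R\le\frac18$. We apply \eqref{A2} with radius $4R$ and $D=cWR/r$, which is admissible by \eqref{tele}. This gives
\[
\frac1R\|v-b\|_{L^\infty(B_{4R})}\le c\kappa(t),\qquad\kappa(t):=\frac{W(t)}r+\Big(\frac{W(t)}r\Big)^\theta\Big(\frac M{|t|}\Big)^{1-\theta}.
\]
By Lemma \ref{lem:balance}, \eqref{trivial}, \eqref{U} and \eqref{tele},
\begin{equation}\label{Z}
\cE_R(X(t),t)\le cR^n\,\frac Rr\,Z(t),\qquad Z(t):=U^2+\int_t^0\kappa(s)W(s)^2ds .
\end{equation}

Next let $0<\var\le1$ and $r\le R\le\var/8$, and put $R'=R/\var$. On $B_R$ we split $v=(v-v^{R'})+v^{R'}$ and use $|\nabla v^{R'}|\le cO(t,2R')/R'$. With \eqref{Z} at scale $R'$ this gives
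\[
O(t,R)\le R^{-n/2}\cE_{R'}(X(t),t)^{1/2}+c\var\,O(t,2R')\le c\Big(\frac Rr\Big)^{1/2}\big(\var^{-\frac{n+1}2}Z^{1/2}+\var^{1/2}W\big).
\]
For $R\ge\var/8$ we have $O(t,R)\le c\var^{-n/2}\le c\var^{-n/2}Z^{1/2}$, by \eqref{norm}. We take the supremum over $R$ and choose $\var=\var(n)$ small enough to absorb the term $c\var^{1/2}W$. The result is
\[
W(t)^2\le cZ(t).
\]

The function $Z$ is continuous, and $Z(0)=U^2$. Suppose that $Z\le2U^2$ on $[t,0]$ for some $t\ge-T$. Then $W\le cU$ on this interval, and
\[
\int_t^0\kappa W^2ds\le cU^2\Big(\frac{UT}r+M^{1-\theta}\Big(\frac{UT}r\Big)^\theta\Big)\le cU^2(\tau+M\tau^\theta)\le\frac12U^2
\]
if $c_1$ is large. By continuity, $Z\le2U^2$ on all of $[-T,0]$. Hence $W\le cU$. \epf

\subsection{Hole filling}

In this subsection $C$ denotes constants that depend only on $n$, $d$ and $A$.

\begin{lem}\label{lem:hole}
Let $F\subset B(1)$ belong to $\cA(d,A)$ with $d<n$. Then, with $\alpha=\exp(-M^{CM})$,
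\[
\int_{F(h)}|v(0)|^2dx\le4h^\alpha\qquad\forall\,0<h\le1 .
\]
\end{lem}

\pf{Proof} Put $\beta=\min\{1,n-d\}$.

\smallskip
{\it 1. The estimate on one ball.} Let $x_0,r,U,T,X$ be as in Lemma \ref{lem:frame}, and let $0<\rho\le\frac12$. Define $u$ by \eqref{galilei} with $t_1=0$. By \eqref{frame}, $\|u(s)\|_{L^2(B(20))}\le c\tau$, which is at most $1$ if $c_1$ is large. So $u$ satisfies \eqref{unit}.

We apply Proposition \ref{prop:obs} with $S=(F-x_0)/r$ and $b=-\frac Trv^r(x_0,0)$. By Lemma \ref{lem:volume}, $V\le C\rho^\beta$. In passing from $u$ back to $v$, both $\cE_1(0,0)$ and $\eta$ are multiplied by $\tau^{-2}U^2r^n$, and $\tau^{-2}=c_1^2M^{n+2}$. Thus
\[
\cE_r(x_0,0)\le CM^{n+4}\rho^{\beta\gamma}U^2r^n+\exp\big((M/\rho)^{cM}\big)\int_{B(x_0,10r)\setminus F(\rho r)}|v(0)|^2dx .
\]
By \eqref{U}, $|v^r(0)|\le cU$ on $B(x_0,r)$. By Lemma \ref{lem:volume}, $|F(\rho r)\cap B(x_0,r)|\le C\rho^\beta r^n$. Writing $v=(v-v^r)+v^r$, we conclude that
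\begin{equation}\label{oneball}
\begin{split}
\int_{F(\rho r)\cap B(x_0,r)}|v(0)|^2dx&\le CM^{n+4}\rho^{\beta\gamma}U^2r^n\\
&\quad+2\exp\big((M/\rho)^{cM}\big)\int_{B(x_0,10r)\setminus F(\rho r)}|v(0)|^2dx .
\end{split}
\end{equation}

{\it 2. Summation.} For $i\ge0$ put
\[
a_i=\int_{F(2^{-i})}|v(0)|^2dx\le1 .
\]
Let $r=2^{-k}$ with $k\ge5$, and let $\rho=2^{-N}$ with $N\ge1$. Choose a maximal $\frac r2$-separated subset $\{x_l\}$ of $F$. It has at most $Cr^{-d}$ elements, and the balls $B(x_l,r)$ cover $F(\rho r)$. For $R\ge r$, each point of $\R^n$ lies in at most $c(R/r)^n$ of the balls $B(x_l,R)$. Condition \eqref{U} holds at $x_l$ with
\[
U_l^2=1+2^{n+1}\sum_{j=0}^k2^{-j}(2^jr)^{-n}\int_{B(x_l,2^jr)}|v(0)|^2dx ,
\]
and the overlap bound gives
\[
\sum_lU_l^2r^n\le C\Big(2^{-\beta k}+\sum_{j=0}^k2^{-j}a_{k-j}\Big).
\]
We sum \eqref{oneball} over $l$, noting that $B(x_l,10r)\subset F(2^{4-k})$. We fix $N$ as the least positive integer for which the resulting factor $CM^{n+4}2^{-N\beta\gamma}$ is at most $\frac1{10}$. Then $2^N\le M^C$, and
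\begin{equation}\label{rec}
a_{k+N}\le\frac1{10}\Big(2^{-\beta k}+\sum_{j=0}^k2^{-j}a_{k-j}\Big)+H\,(a_{k-4}-a_{k+N})\qquad\forall\,k\ge5,
\end{equation}
where $H=\exp(M^{CM})$.

\smallskip
{\it 3. Iteration.} Let $\alpha>0$ satisfy
\begin{equation}\label{alpha}
\alpha\le\frac\beta2,\qquad2^{\alpha(N+4)}\le\frac{2H+2}{2H+1}.
\end{equation}
Both conditions hold for $\alpha=\exp(-M^{CM})$ with a larger $C$. We claim that $a_i\le2\cdot2^{-\alpha i}$ for all $i$.

For $i\le N+4$ this follows from $a_i\le1$ and \eqref{alpha}. Let $i=k+N$ with $k\ge5$, and assume the claim for smaller indices. Since $\alpha\le\frac12$ and $\sum_j2^{-j/2}<\frac72$, the first bracket in \eqref{rec} is at most $8\cdot2^{-\alpha k}$. Adding $Ha_{k+N}$ to both sides of \eqref{rec}, we obtain
\[
(1+H)a_{k+N}\le2^{-\alpha k}+2H2^{-\alpha(k-4)}\le(2H+1)2^{\alpha(N+4)}2^{-\alpha(k+N)}\le2(1+H)2^{-\alpha(k+N)}.
\]
This proves the claim. The lemma follows by choosing $i$ with $2^{-i-1}<h\le2^{-i}$. \epf

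\subsection{Proof of Theorem \ref{main} completed}

Let $-\frac12<t_1<0$. By \eqref{typeI}, $v$ is tame on $[-1,t_1]$ and
\begin{equation}\label{shift}
(t_1-t)[\omega(t)]_{BMO(\Omega)}\le M\qquad\forall\,t\in[-1,t_1].
\end{equation}
Put $T=(4+ER^{-n-2})^{-1/2}\le\frac12$ and
\[
\tilde v(y,s)=\frac TR\,v(x_0+Ry,t_1+Ts).
\]
This is a tame solution in $B(3)\times[-1,0]$ that satisfies \eqref{norm}. The set $\tilde F=(F-x_0)/R$ lies in $B(1)$ and belongs to $\cA(d,A)$. By Lemma \ref{lem:hole},
\[
\int_{F(h)}|v(t_1)|^2dx=\frac{R^{n+2}}{T^2}\int_{\tilde F(h/R)}|\tilde v(0)|^2dy\le4(E+4R^{n+2})\Big(\frac hR\Big)^\alpha .
\]
This gives \eqref{mainest}. \epf

\begin{rem}\label{rem:shift}
To obtain \eqref{mainest} at time $t_1$ we used only tameness on $[-1,t_1]$ and \eqref{shift}.
\end{rem}

\section{Proofs of Theorem \ref{thm:II} and of the corollaries}

In this section $C$ may depend on $v$ and on the sets under consideration, but not on $t$ or $\delta$.

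\subsection{Proof of Corollary \ref{cor:measure}}

(i) Subsets of thin sets are thin, and $\Omega$ is a countable union of balls $B(x_0,R)$ with $B(x_0,3R)\subset\Omega$. So it suffices to consider $F$ as in Theorem \ref{main}. Since $F(h)$ is open, \eqref{mainest} gives $\sigma(F(h))\le Ch^\alpha$. Hence $\sigma(\overline F)=0$.

The set defined by \eqref{density} is the union over $j\ge1$ of the sets
\[
F_j=\{x:B(x,1/j)\subset\Omega,\ \ j^{-1}r^d\le\sigma(B(x,r))\le jr^d\ \ \forall\,0<r\le1/j\}.
\]
Let $\rho\le r\le1/(3j)$. The balls of radius $\rho/2$ around a $\rho$-separated subset of $F_j\cap B(x,r)$ are disjoint, and they lie in a ball of radius $3r$ centered on $F_j$. Comparing measures shows that there are at most $j^2(6r/\rho)^d$ of them. Hence bounded subsets of $F_j$ are thin, and $\sigma(F_j)=0$.

\smallskip
(ii) The first bound is \eqref{mainest} for a point. It implies the statement on Hausdorff dimension by the definition of Hausdorff measure. By \eqref{mainest} and \eqref{A1}, for small $\delta$,
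\[
|v(x,t)|\le|v^\delta(x,t)|+cM\delta|t|^{-1}\le C\delta^{(\alpha_0-n)/2}+cM\delta|t|^{-1}.
\]
The choice $\delta=|t|^{2/(n+2-\alpha_0)}$ gives the second bound.

\smallskip
(iii) Suppose that $B(x_0,20r)\subset\Omega$ meets $\supp\sigma$ in a null set. We show that $\sigma(B(x_0,r))=0$. Let $t_k\to0^-$ be a sequence that defines $\sigma$. For a fixed small $T>0$ and large $k$, the solutions
\[
u_k(y,s)=\frac Tr\,v(x_0+ry,t_k+Ts)
\]
satisfy \eqref{unit}. The set $S=\{y\in\overline{B(11)}:x_0+ry\in\supp\sigma\}$ is compact and null, so $|S(2\rho)|\to0$ as $\rho\to0$. For fixed $\rho$ we have $u_k(0)\to0$ in $L^2(B(10)\setminus S(\rho))$. We apply \eqref{obs} with $b=0$, let $k\to\infty$, and then let $\rho\to0$. This gives
\[
u_k(0)-\varphi*u_k(0)\to0\qquad\text{in }L^2(B(1)).
\]
Also, $\|u_k(0)\|_{L^1(B(2))}\le|S(\rho)|^{1/2}+o(1)$ for every $\rho$. So $\varphi*u_k(0)\to0$ uniformly on $B(1)$. Hence $u_k(0)\to0$ in $L^2(B(1))$, as required. \epf

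\subsection{Proof of Theorem \ref{thm:II}}

Let $F$ be as in Theorem \ref{main}. As in the proof of Corollary \ref{cor:measure}\,(i), it suffices to show that $\sigma(\overline F)=0$. For small $\delta>0$ put $t_1=-\delta^{4/\theta}$.

By \eqref{typeII}, condition \eqref{shift} holds with $M_1=C(\log\log\log\frac1\delta)^{1-\var}$ in place of $M$. For small $\delta$ we have $M_1^{CM_1}\le\frac12\log\log\frac1\delta$. So the corresponding exponent $\alpha$ is at least $(\log\frac1\delta)^{-1/2}$. By Remark \ref{rem:shift},
\begin{equation}\label{early}
\int_{F(3\delta)}|v(t_1)|^2dx\le C\exp\Big(-\sqrt{\log(1/\delta)}\Big).
\end{equation}

By \eqref{A2} and \eqref{typeII}, $|v(t)|\le C|t|^{\theta/2-1}$ on $B(x_0,2R)$. Let $\{x_l\}$ be a maximal $\frac\delta2$-separated subset of $F$. We apply Lemma \ref{lem:balance} with $X\equiv x_l$, use \eqref{trivial}, and sum over $l$. For $t_1<t<0$ this gives
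\[
\int_{F(\delta^2)}|v(t)-v^\delta(t)|^2dx\le\sum_l\cE_\delta(x_l,t)\le c\int_{F(3\delta)}|v(t_1)|^2dx+\frac C\delta|t_1|^{\theta/2}.
\]
The last term equals $C\delta$. By Jensen's inequality and Lemma \ref{lem:volume},
\[
\int_{F(\delta^2)}|v^\delta(t)|^2dx\le\int_\Omega|v(y,t)|^2\int_{F(\delta^2)}\varphi_\delta(x-y)\,dx\,dy\le C\delta^{n-d}.
\]
Together with \eqref{early}, these bounds show that $\sigma(F(\delta^2))\to0$ as $\delta\to0$. \epf

\subsection{Proof of Corollary \ref{cor:energy}}

A divergence free field in $L^2(\R^n)$ is determined by its vorticity. So by \eqref{vort}, $v$ is weakly continuous in $L^2$ on $[-1,0)$, the weak limit $v(0)$ exists, and \eqref{euler} holds with $p=(-\Delta)^{-1}\partial_i\partial_j(v_iv_j)$. By \eqref{A2},
\begin{equation}\label{sup}
\|v(t)\|_{L^\infty(\R^n)}\le C|t|^{\theta-1}.
\end{equation}

(i) Every energy measure agrees with $|v(0)|^2dx$ outside $\Sigma$. Both measures vanish on $\Sigma$, by Corollary \ref{cor:measure}\,(i) and Lemma \ref{lem:volume}. Hence $|v(t)|^2dx\to|v(0)|^2dx$ weakly-$*$, and $v(t)\to v(0)$ in $L^2_{loc}$.

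On compact subintervals of $[-1,0)$ we have $v\in L^\infty$ and $\nabla v\in L^\infty L^2_{loc}$, so the local energy equality holds there. Put $\psi_L=\zeta(\cdot/L)$. Using $\|p\|_{L^2}\le c\|v\|_{L^\infty}\|v\|_{L^2}$ and \eqref{sup}, we get
\[
\Big|\int\big(|v(t)|^2-|v(-1)|^2\big)\psi_L\,dx\Big|=\Big|\int_{-1}^t\!\int(|v|^2+2p)\,v\cdot\nabla\psi_L\,dx\,ds\Big|\le\frac CL .
\]
By the convergence in $L^2_{loc}$, the left-hand side is at most $C/L$ for $t=0$ as well. Letting $L\to\infty$ gives $\|v(t)\|_{L^2}=\|v(-1)\|_{L^2}$ on $[-1,0]$. With the weak convergence, this gives strong convergence in $L^2(\R^n)$.

\smallskip
(ii) The axis is thin, so by (i) it suffices to show that $\Sigma$ lies on the axis. For solutions in $W^{2,q}$, $q>3$, this follows from the regularity theorem of Chae and Wolf \cite{CW3}. For Lipschitz solutions we give a short argument, whose first step is taken from that paper.

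In cylindrical coordinates $(\varrho,\phi,z)$ write $v=u+v_\phi e_\phi$ and $\Gamma=\varrho v_\phi$, and regard $\omega$ as a vector. Off the axis, $u$ is divergence free, its curl is $\omega_\phi e_\phi$, and (see \cite[Chapter 2]{MB})
\[
(\partial_t+u\cdot\nabla)\Gamma=0,\qquad(\partial_t+u\cdot\nabla)\frac{\omega_\phi}\varrho=\frac{\partial_z(\Gamma^2)}{\varrho^4},\qquad|\nabla\Gamma|\le\varrho|\omega| .
\]
Since $u$ is locally Lipschitz for $t<0$, these equations hold along almost every trajectory of $u$.

Let $\overline{B(x_0,5R)}$ be disjoint from the axis. By \eqref{sup} we can choose $t_0<0$ with $\int_{t_0}^0\|v\|_{L^\infty}dt\le R$. Trajectories that reach $B(x_0,4R)$ at a time $t\in(t_0,0)$ stay in $B(x_0,5R)$ during $[t_0,t]$. Along them $\Gamma$ is uniformly bounded, and $|\partial_z(\Gamma^2)|\le C|s|^{-1}$ at time $s$. Hence
\[
\|\omega_\phi(t)\|_{L^\infty(B(x_0,4R))}\le C\log\frac2{|t|}.
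\]
By \eqref{A3}, $u(t)$ is log-Lipschitz on $B(x_0,2R)$ with a constant that is integrable over $(t_0,0)$. So the backward flow maps from time $t$ to time $t_0$ are equicontinuous on $B(x_0,R)$, and so are the functions $\Gamma(t)$. Having a weak limit, $\Gamma(t)$ converges uniformly on this ball.

Let $J$ be the reflection in a plane containing the axis. Then $u=\frac12(v+Jv\circ J)$, and this operation commutes with radial mollification. So \eqref{euler} and \eqref{sup} give
\[
\|\partial_tu^\delta\|_{L^2}\le\|\partial_tv^\delta\|_{L^2}\le C\delta^{-1}|t|^{\theta-1}.
\]
With \eqref{A1} it follows that, for $t_0<t\le t'\le t/2$ and $\delta\le R$,
\[
\|u(t)-u(t')\|_{L^2(B(x_0,R))}\le C\delta\log\frac2{|t|}+C\delta^{-1}|t|^\theta .
\]
For $\delta=|t|^{\theta/2}$ the right-hand side is summable over dyadic times. Thus $u(t)$ converges strongly in $L^2(B(x_0,R))$, and $x_0\notin\Sigma$. \epf

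\subsection{Proof of Corollary \ref{cor:dss}}

By \eqref{dss} and \eqref{mainest}, for a.e. $t\in(-1,0)$ and all large $k$,
\[
\int_{B(1)}|v(t)|^2dx=\lambda^{k(n-2a)}\int_{B(\lambda^{-k})}\big|v(x,\lambda^{-k(a+1)}t)\big|^2dx\le C\lambda^{k(n-2a-\alpha_0)}.
\]
The right-hand side tends to zero as $k\to\infty$. \epf

\appendix
\section{Auxiliary lemmas}

The estimates in the first lemma are standard consequences of \eqref{biot}.

\begin{lem}\label{lem:static}
Let $u\in L^2(B(x,2r))$ be divergence free, with vorticity $\omega$. Suppose that
\[
[\omega]_{BMO(B(x,2r))}\le m,\qquad\|u-b\|_{L^2(B(x,2r))}\le Dr^{n/2}
\]
for some $m,D>0$ and $b\in\R^n$. Then
\begin{align}
|u(y)-u^\delta(y)|&\le cm\delta&&\text{if }B(y,\delta)\subset B(x,2r),\label{A1}\\
\|u-b\|_{L^\infty(B(x,r))}&\le cD+cD^\theta(mr)^{1-\theta},&&\label{A2}\\
|u(y)-u(z)|&\le c\Big(m+\frac Dr\Big)\ell\log\frac r\ell&&\text{if }y,z\in B(x,r),\ |y-z|\le\ell\le\frac r2,\label{A3}\\
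\|\omega\|_{L^2(B(x,r))}&\le cr^{n/2}\Big(m+\frac Dr\Big).&&\label{A4}
\end{align}
\end{lem}

\pf{Proof} By scaling we may take $r=1$. The John--Nirenberg inequality \cite{JN} gives
\[
\|\omega-(\omega)_B\|_{L^{2n}(B)}\le cm|B|^{1/(2n)}
\]
for balls $B\subset B(x,2)$. Since $\nabla K_\delta$ has integral zero, we may subtract $(\omega)_{B(y,\delta)}$ from $\omega$ in \eqref{biot}. H\"older's inequality then gives \eqref{A1}. In particular $u$ is continuous.

For $\delta\le1$ it follows that $|u-b|\le c\delta^{-n/2}D+cm\delta$ on $B(x,1)$. The choice $\delta=\min\{1,(D/m)^\theta\}$ gives \eqref{A2}.

Next, $u^\delta-u^{2\delta}=(u-u^{2\delta})^\delta-(u-u^\delta)^{2\delta}$. By \eqref{A1}, $|\nabla u^\delta-\nabla u^{2\delta}|\le cm$ on $B(x,1)$ for $\delta\le\frac14$. For $\delta=\frac12$ we have $|\nabla u^\delta|\le cD$ there. Hence $|\nabla u^\delta|\le cj(m+D)$ for $\delta=2^{-j}$, $j\ge1$. Choosing $j$ with $2^{-j-1}<\ell\le2^{-j}$ and using \eqref{A1} at $y$ and $z$, we get \eqref{A3}.

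Finally, $|\varphi*\omega(x)|\le cD$ and $|\varphi*\omega(x)-(\omega)_{B(x,1)}|\le cm$. Together with the John--Nirenberg inequality this gives \eqref{A4}. \epf

\begin{lem}\label{lem:volume}
If $F\in\cA(d,A)$ with $d<n$, then
\[
|F(h)\cap B(x,r)|\le cAh^{n-d}r^d\qquad\forall\,x\in\R^n,\quad0<h\le r .
\]
\end{lem}

\pf{Proof} Cover $F\cap B(x,2r)$ by at most $A(2r/h)^d$ balls of radius $h$. The concentric balls of radius $2h$ cover $F(h)\cap B(x,r)$. \epf

\end{document}
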